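\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F_T}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\bs}{\mathbf s}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Penner's construction in Calabi--Yau categories]{Penner's construction in Calabi--Yau categories and its translation length on stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

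\begin{abstract}
We prove Penner's theorem in an arbitrary Calabi--Yau category of dimension at least two. For a connected configuration made of two orthogonal families of spherical objects, a product of twists along the first family and inverse twists along the second is pseudo-Anosov exactly when no nonzero object is orthogonal to the configuration. This holds for every stability condition. As a consequence, every strict Calabi--Yau projective manifold of dimension at least two has a pseudo-Anosov autoequivalence.

In the case of trees, studied by Bae and Lee, we show that every such product acts hyperbolically on the full space of stability conditions. We also disprove their conjectured formula for the translation length.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and results}
Pseudo-Anosov mapping classes of a closed surface can be recognized in two ways. Their iterates stretch all essential simple closed curves at one exponential rate $\lambda>1$ \cite{Th}. They are also the classes whose displacement on Teichm\"uller space attains a positive minimum, which is then $\log\lambda$ \cite{Be}. Penner \cite{Pe} gave a general construction: if two multicurves fill the surface, then every product of positive twists along the first and negative twists along the second, using all the curves, is pseudo-Anosov.

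In a triangulated category, objects play the role of curves, stability conditions that of flat metrics, and the mass $m_\sigma$ that of length. A first notion of pseudo-Anosov autoequivalence was proposed in \cite{DHKK}, and Kikuta \cite{Ki} proved hyperbolicity for it. We use the wider notion of \cite{FFHKL}: $\Phi$ is \emph{pseudo-Anosov} if $m_\sigma(\Phi^nE)$ has the same positive exponential growth rate for all $E\ne0$. Following Bae and Lee \cite{BL}, it is \emph{strong pseudo-Anosov} if, in addition, the linear growth rates of the extremal phases $\phi^\pm_\sigma(\Phi^nE)$ do not depend on $E$. Two questions arise.
\begin{enumerate}
\item[Question 1.] \emph{Does Penner's theorem hold for arbitrary configurations of spherical objects?}
\item[Question 2.] \emph{Do the resulting autoequivalences act hyperbolically on stability conditions, and with what translation length?}
\end{enumerate}

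The closest earlier work is \cite{BL}. It concerns the finite-dimensional derived category $\F$ of the $N$-Calabi--Yau Ginzburg algebra of a tree $T$, with $N\geq3$, and its simple objects. There, Penner type autoequivalences are shown to be strong pseudo-Anosov on the distinguished component $\Stab^\dagger(\F)$. The extension to other categories is left as a question. Before that, \cite{FFHKL} treated $A_2$ for odd $N$ in a weak sense, meaning for objects of nonzero class. Kano \cite{Ka} gave a criterion for mutation loops. Entropies of related products of twists are computed in \cite{BCJKL,BK,Le}, but entropy only records the fastest growing objects.

Our first result answers Question 1. It requires no formality, no bound on the morphism spaces between the spherical objects, and no choice of component. The configuration need not generate the category.

\begin{thm}[= Theorems \ref{thm mass} and \ref{thm phase}]\label{thm A}
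Let $\{S_v\}$ be a Penner configuration in an $N$-Calabi--Yau category $\D$, $N\ge2$, and let $\Phi$ be of Penner type (Definition \ref{def Penner}). Let $\lambda_\Phi(q)>1$ be the spectral radius of the explicit matrix $M_\Phi(q)$ of Section \ref{sec setting}. Let $\sigma$ be any stability condition, and let $E$ be any object that is not orthogonal to all $S_v$.
\begin{enumerate}
\item For each $t\in\mathbb R$, the weighted mass $m_{\sigma,t}(\Phi^nE)$ lies between two positive multiples of $\lambda_\Phi(e^t)^n$.
\item $\phi^\pm_\sigma(\Phi^nE)/n$ converges to $\tau^\pm(\Phi):=\lim_{t\to\pm\infty}t^{-1}\log\lambda_\Phi(e^t)$.
\end{enumerate}
Hence $\Phi$ is pseudo-Anosov if and only if the configuration fills, and in that case it is strong pseudo-Anosov.
\end{thm}

Filling configurations exist on compact Calabi--Yau manifolds. The closest result we know is the weak pseudo-Anosov autoequivalence of the quintic in \cite{FFHKL}.

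\begin{thm}[= Corollary \ref{cor CY}]\label{thm B}
Let $X$ be a smooth complex projective variety of dimension $N\ge2$ with $\omega_X\cong\mathcal O_X$ and $H^i(\mathcal O_X)=0$ for $0<i<N$. Then $D^b(X)$ is split-generated by two spherical objects. It has an autoequivalence that is strong pseudo-Anosov for every stability condition.
\end{thm}

For Question 2 we return to $\F$ and write $\lambda=\lambda_\Phi(1)$. Bae and Lee bound the translation lengths on $\Stab^\dagger$ and $\Stab^\dagger/\mathbb C$ from below by
\begin{equation}\label{eq BL}
\max\{\tau^+,-\tau^-,\log\lambda\}\quad\text{and}\quad\max\{\tfrac12(\tau^+-\tau^-),\log\lambda\},
\end{equation}
respectively. They conjecture that the actions are always hyperbolic and that these bounds are sharp \cite[Section 10]{BL}. Certain palindromic words for $A_2$ had been treated in \cite{FFHKL}.

\begin{thm}[= Theorems \ref{thm hyperbolic} and \ref{thm counter}]\label{thm C}
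Let $N\geq3$.
\begin{enumerate}
\item For every tree $T$, every Penner type autoequivalence acts hyperbolically on $\Stab(\F)$ and on $\Stab(\F)/\mathbb C$.
\item There are a tree $T$ and a Penner type autoequivalence whose two translation lengths are strictly larger than the bounds \eqref{eq BL}. The same is true on $\Stab^\dagger(\F)$ and $\Stab^\dagger(\F)/\mathbb C$.
\end{enumerate}
\end{thm}

Part (2) also contradicts a conditional sharpness statement in \cite{BL}; see Remark \ref{rmk BL}.

\subsection{Further directions}
Theorem \ref{thm C}(1) falls short of the hyperbolicity conjecture in one respect: we do not show that the minimum is attained in the component $\Stab^\dagger(\F)$. For Dynkin trees over an algebraically closed field there is no difference, because $\Stab(\F)$ is connected \cite{AMY}. For other trees it would suffice to know that the pointwise limits of Lemma \ref{lem limit} are limits in the metric; compare \cite{HR}. It would also be interesting to determine the true translation length.

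Section \ref{sec settings} fixes the setting. Sections \ref{sec rank} and \ref{sec prep} develop the tools, and Section \ref{sec proof} proves Theorem \ref{thm A}. Section \ref{sec translation} proves hyperbolicity. Section \ref{sec examples} contains the Calabi--Yau manifolds and the counterexample.

\section{Settings and the main idea}\label{sec settings}

\subsection{Setting}\label{sec setting}
Fix a field $\Bbbk$ and $N\ge2$. Throughout, $\D$ is an essentially small, idempotent complete, $\Bbbk$-linear triangulated category with a dg enhancement and finite-dimensional spaces $\Hom^*(X,Y)$. We assume that it is $N$-Calabi--Yau, so there are natural perfect pairings between $\Hom^d(X,Y)$ and $\Hom^{N-d}(Y,X)$. Objects are \emph{orthogonal} if $\Hom^*$ between them vanishes. We write $\langle\,\cdot\,\rangle$ for thick closure. When degrees do not matter, we write a homogeneous element of $\Hom^*(X,Y)$ as $X\to Y$.

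An object $R$ is \emph{spherical} if $\Hom^*(R,R)=\Bbbk\oplus\Bbbk[-N]$. Its twist \cite{ST} is an autoequivalence $\tau_R$ with triangles
\begin{equation}\label{eq twist}
P=\Hom^*(R,X)\otimes R\xrightarrow{\ \ev\ }X\xrightarrow{\ j\ }\tau_RX\xrightarrow{\ \gamma\ }P[1].
\end{equation}
It sends $R$ to $R[1-N]$ and fixes the objects orthogonal to $R$.

\begin{definition}\label{def Penner}
A \textbf{Penner configuration} is a finite family of at least two spherical objects $S_v$, $v\in V=V_+\sqcup V_-$, pairwise non-isomorphic up to shift, such that
\begin{itemize}
\item distinct objects of the same sign are orthogonal, and
\item the graph on $V$ whose edges $v\sim v'$ are the non-orthogonal pairs is connected.
\end{itemize}
It \textbf{fills} if no nonzero object is orthogonal to $S:=\bigoplus_vS_v$. Put $\tau_v=\tau_{S_v}$, and $T_v=\tau_v^{\pm1}$ for $v\in V_\pm$. An autoequivalence of \textbf{Penner type} is a product $\Phi=T_{v_1}\cdots T_{v_L}$ in which every $v$ occurs.
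\end{definition}

The simple objects of $\F$ form a filling configuration, with $\Hom^*(S_u,S_w)=\Bbbk[-1]$ on each edge. The letters $u$ and $w$ will always denote positive and negative vertices. Put $\U=\langle S_u:u\in V_+\rangle$ and $\W=\langle S_w:w\in V_-\rangle$. These are the orthogonal sums of the $\langle S_u\rangle$ and of the $\langle S_w\rangle$.

Extend $v_k$ periodically to $k\in\mathbb Z$. Define $\Psi_k$ by $\Psi_0=\mathrm{id}$ and $\Psi_k=\Psi_{k-1}T_{v_k}$. Then $\Psi_{k+L}=\Phi\Psi_k$.

For $q>0$ set
\[
a_{uw}(q)=\sum_dq^{1-d}\dim\Hom^d(S_u,S_w),\quad a_{wu}(q)=a_{uw}(q^{-1}),\quad a_{uu}=q^{1-N},\quad a_{ww}=q^{N-1},
\]
and set $a_{vv'}=0$ otherwise. Let $M_v(q)$ be the identity matrix with row $v$ replaced by $(a_{vv'})_{v'}$. Let $\lambda_\Phi(q)$ be the spectral radius of $M_\Phi(q)=M_{v_1}(q)\cdots M_{v_L}(q)$. For trees this is the matrix of \cite{BL}.

The matrix $M_\Phi(q)$ has positive entries on the diagonal and on all edges, so it is primitive. Thus $\lambda_\Phi(q)$ exceeds every diagonal entry. One of these is at least $1$, so $\lambda_\Phi(q)>1$.

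\begin{remark}\label{rmk sym}
We use two symmetries.

(a) Passing to $\D^{\mathrm{op}}$, exchanging $V_\pm$ and inverting $q$ preserves every $T_v$ and $M_v$. So a statement about $T_v$ need only be proved for $v\in V_+$.

(b) Exchanging $V_\pm$ in $\D$ shows that $\Phi^{-1}$ is of Penner type, with the reversed word and partial products $\Psi_{-k}$. The matrices $M_v(1)$ do not change. Moreover $\lambda_{\Phi^{-1}}(1)=\lambda_\Phi(1)$. Indeed, $M_v(1)=I+D_v\Omega$ with $D_v$ diagonal and $\Omega$ symmetric. So the two products have the forms $I+B\Omega$ and $I+B^{\mathsf T}\Omega$, which have the same eigenvalues.
\end{remark}

\subsection{The main idea}
The triangle inequality bounds the masses of the objects $\Psi_kS_v$ from above by products of the $M_v$. The difficulty is cancellation. Bae and Lee control it by following minimal twisted complexes and a decreasing count of certain arrows.

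We instead assign to each morphism a rank, measured by the stability condition. The ranks of morphisms from negative to positive spherical objects obey the \emph{reverse} matrix inequality (Proposition \ref{prop key}). They act as weights on a train track that no later twist can cancel.

\section{Rank functions and stability conditions}\label{sec rank}

\subsection{Mass as a rank function}
Stability conditions $\sigma=(Z,\mathcal P)$ are those of \cite{Br}, with the support property with respect to a lattice of finite rank. If $E$ has Harder--Narasimhan (HN) factors $A_i$ of phases $\phi_i$, put
\[
m_{\sigma,t}(E)=\sum_i|Z(A_i)|e^{t\phi_i},\qquad m_\sigma=m_{\sigma,0}.
\]
By the support property, $m_\sigma$ has a positive lower bound on nonzero objects.

Let $\mathcal A\supset\D$ be Freyd's abelian envelope \cite[Chapter 5]{Ne}. Triangles of $\D$ give long exact sequences in $\mathcal A$. Every object of $\mathcal A$ is the image of a morphism of $\D$. Homological functors on $\D$ extend to exact functors on $\mathcal A$.

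\begin{definition}
A \textbf{rank function of weight} $q>0$ is a function $\rho:\mathcal A\to[0,\infty)$, additive on short exact sequences, with $\rho(M[1])=q\rho(M)$. Put $\rk f=\rho(\im f)$. A morphism is \textbf{null} if its rank is zero.
\end{definition}

This notion is due to Chuang and Lazarev \cite{CL}, and the abelian formulation to \cite{CGMZ}. The objects with $\rho=0$ form a Serre subcategory, and we compute modulo it. Null morphisms form an ideal, and $\rho$ is subadditive on triangles. If $\Psi$ is an autoequivalence, then $\rho\Psi:=\rho\circ\Psi$ is again a rank function.

Let $H_\phi$ be the cohomology functor of the heart $\mathcal P(\phi,\phi+1]$. In the spirit of Crofton's formula, define for $M\in\mathcal A$
\begin{equation}\label{eq Crofton}
m_{\sigma,t}(M)=\frac1{c_t}\int_{\mathbb R}e^{t\phi}\operatorname{Im}\bigl(e^{-i\pi\phi}Z(H_\phi M)\bigr)\,d\phi,\qquad c_t=\int_0^1e^{-ts}\sin\pi s\,ds .
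\end{equation}
The integrand is nonnegative and additive in $M$. For $M=\im f$, the long exact sequence of the triangle on $f$ shows that $Z(H_\phi M)$ is a compactly supported step function of $\phi$. An HN factor $A$ of phase $\psi$ contributes exactly $|Z(A)|e^{t\psi}$.

So \eqref{eq Crofton} extends the weighted mass to a rank function of weight $e^t$. Its null morphisms do not depend on $t$. In particular it gives the triangle inequality of \cite{Ik,HR}.

\begin{lem}\label{lem dichotomy}
Suppose that $f$ spans $\Hom(X,Y)$ and $g$ spans $\Hom(Y,X[N])$. Then $f$ or $g$ is null for $m_{\sigma,t}$.
\end{lem}
\begin{proof}
If $f$ is not null, then $H_\phi(f)\ne0$ for some $\phi$. So the composite $X_{>\phi}\to X\to Y\to Y_{\le\phi+1}$ is nonzero. It pairs nontrivially with some $g':Y_{\le\phi+1}\to X_{>\phi}[N]$. By naturality,
\[
Y\to Y_{\le\phi+1}\xrightarrow{g'}X_{>\phi}[N]\to X[N]
\]
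pairs nontrivially with $f$, so it is a nonzero multiple of $g$. The functor $H_\psi$ kills the source of $g'$ if $\psi\ge\phi+1$. Since $N\geq2$, it kills the target otherwise. Hence $g$ is null.
\end{proof}

\subsection{Flat rank functions}
\begin{definition}
A rank function is \textbf{flat} if the following holds for all spherical objects $R,R'$ that are not isomorphic up to shift: all composites $R\to R'\to U$ and $U\to R'\to R$ with $U\in\langle R\rangle$ are null.
\end{definition}

Flatness is preserved by $\rho\mapsto\rho\Psi$.

\begin{prop}\label{prop flat}
Every $m_{\sigma,t}$ is flat.
\end{prop}
\begin{proof}
By \cite{KYZ}, $\langle R\rangle$ is the finite-dimensional derived category of the graded algebra $\Bbbk[\zeta]$, $|\zeta|=1-N$. So each of its objects is a sum of shifts of the modules $C_k=\Bbbk[\zeta]/\zeta^k$. Here $C_1=R$ and $\Hom^0(C_k,C_k)=\Bbbk$, and only $C_1$ is spherical. Such chains also govern powers of twists in \cite{Ke,BKi}.

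Up to shifts there are triangles
\[
C_k\to C_{k+1}\xrightarrow{\pi_{k+1}}R\xrightarrow{\epsilon_k}C_k,\qquad
R\xrightarrow{\iota_{k+1}}C_{k+1}\to C_k\xrightarrow{\partial_k}R,
\]
and we put $\iota_1=\pi_1=\mathrm{id}$. The space $\Hom^*(R,C_k)$ has a basis $\iota_k,\epsilon_k$, of degrees $-(k-1)(N-1)$ and $N$. The space $\Hom^*(C_k,R)$ has the dual basis $\partial_k,\pi_k$, up to scalars.

First, all $\epsilon_k$ and $\partial_k$ are null. If $k=1$, or if $\epsilon_{k-1}$ is null, then $\pi_k$ has rank $m_{\sigma,t}(R)>0$. So $\epsilon_k$ is null by Lemma \ref{lem dichotomy}. The proof for $\partial_k$ is dual.

It remains to show that neither $\iota_k$ nor $\pi_k$ factors through $R'$. We use induction on $k$.

Let $i<k$ and $g:R'\to C_i$. If $\partial_ig\ne0$, duality gives $f:R\to R'$ with $\partial_igf\neq0$ of degree $N$. Then $gf$ is a nonzero multiple of $\iota_i$, against the induction hypothesis. So every $R'\to C_i$ lifts to $C_{i+1}$. Therefore every $R'\to R$ lifts through $\pi_k$.

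Now suppose $\pi_k=gf$ factors through $R'$. Write $g=\pi_kg'$. Then $g'f$ is a nonzero element of $\Hom^0(C_k,C_k)=\Bbbk$, so $C_k$ is a summand of a shift of $R'$. This is impossible. The argument for $\iota_k$ is dual.
\end{proof}

\section{Preparations for the proof of Theorem \ref{thm A}}\label{sec prep}

\subsection{Twisting a rank function}
Let $\rho$ be flat of weight $q$. Define row vectors $\bs(\rho)$ and $\bb(\rho)$ by $s_v(\rho)=\rho(S_v)$ and
\[
b_u(\rho)=\sup_{W\in\W,\ f:W\to S_u}\rk f,\qquad
b_w(\rho)=\sup_{U\in\U,\ g:S_w\to U}\rk g,
\]
where the morphisms have degree zero. Inequalities between vectors are entrywise, and $|\cdot|$ is the sum of the entries. Clearly $0\le\bb\le\bs$.

\begin{lem}\label{lem pairing}
Consider \eqref{eq twist} for $R=S_u$. Let $K\subset\Hom^*(S_u,X)$ be a graded subspace spanned by morphisms factoring through objects $S_w$. Then, modulo objects of rank zero, $\im\gamma$ contains $(K\otimes\im f)[1]$ for every $f:W\to S_u$ with $W\in\W$. In particular,
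\[
\rk\gamma\ \ge\ b_u(\rho)\sum_dq^{1-d}\dim K^d .
\]
\end{lem}
\begin{proof}
The composite $K\otimes W\to K\otimes S_u\subset P\to X$ is a sum of morphisms $W\to S_u\to S_w\to X$. These are null by flatness. So $K\otimes\im f$ lies in $\ker(\ev)=(\im\gamma)[-1]$.
\end{proof}

\begin{prop}\label{prop key}
For every vertex $v$,
\[
\bs(\rho T_v)\le\bs(\rho)M_v(q),\qquad \bb(\rho T_v)\ge\bb(\rho)M_v(q).
\]
If $q=1$, there is a vector $\kappa\ge0$, supported on the neighbours of $v$, with
\begin{equation}\label{eq kappa}
\bs(\rho T_v)=\bs(\rho)M_v(1)-2\kappa,\qquad(\bs-\bb)(\rho T_v)\le(\bs-\bb)(\rho)-\kappa .
\end{equation}
If $\Hom^*(S_u,S_w)=\Bbbk x$ and $\{v,v'\}=\{u,w\}$, then $\kappa_{v'}=\rk x$.
\end{prop}
\begin{proof}
We may take $v=u$. We treat the three kinds of entries in turn.

\emph{The entry $u'\neq u$, $u'\in V_+$.} The object $S_{u'}$ is fixed by $\tau_u$. Every $W\to S_{u'}$ factors through $j:W\to\tau_uW$. So $s_{u'}$ is unchanged and $b_{u'}$ does not decrease.

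\emph{The entry $u$.} Since $\tau_uS_u=S_u[1-N]$, the entry $s_u$ is multiplied by $q^{1-N}$. Choose $w\sim u$ and $f:W\to S_u$. Apply Lemma \ref{lem pairing} with $X=S_w$ and $K=\Hom^*(S_u,S_w)$. Project $P[1]$ to one summand and shift. This gives a morphism from a shift of $\tau_uS_w$ to $S_u[1-N]$ whose image contains $(\im f)[1-N]$. Hence $b_u(\rho\tau_u)\ge q^{1-N}b_u(\rho)$.

\emph{The entry $w$.} Take $X=S_w$ in \eqref{eq twist} and put $\kappa_w=\rk(\ev)$. Exactness gives
\[
\rho(\tau_uS_w)=\rho(S_w)-\kappa_w+\rk\gamma,\qquad\rk\gamma=a_{uw}\rho(S_u)-q\kappa_w .
\]
Let $g:S_w\to U$ with $U\in\U$. Let $i:U\to U'$ be the map to the cone of $g\circ\ev$, so that $U'\in\U$. By flatness $g\circ\ev$ is null, so $\rk(ig)=\rk g$. Since $ig\circ\ev=0$, we can write $ig=g'j$. As $\ker\gamma=\im j$, the morphism
\[
(g',\gamma):\tau_uS_w\to U'\oplus P[1]
\]
has rank $\rk(g'j)+\rk\gamma=\rk g+\rk\gamma$. Its target lies in $\U=\tau_u\U$. With Lemma \ref{lem pairing} we obtain
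\[
b_w(\rho\tau_u)\ \ge\ b_w(\rho)+\rk\gamma\ \ge\ b_w(\rho)+a_{uw}b_u(\rho).
\]
All the assertions follow.
\end{proof}

\begin{lem}\label{lem start}
There is $c\in(0,1)$, depending only on $\Phi$, such that every flat $\rho$ of weight $1$ satisfies
\[
2|\bb(\rho\Phi)|\ \ge\ \rho(\Phi S)-(1-c)\rho(S).
\]
\end{lem}
\begin{proof}
Eliminating $\kappa$ from \eqref{eq kappa} shows that $|\bs|-2|\bb|$ drops by at least $\rho(S_v)$ when $\rho$ is replaced by $\rho T_v$. Put $r_k=\rho(\Psi_{k-1}S_{v_k})$. Summing over a period gives
\[
\rho(\Phi S)-2|\bb(\rho\Phi)|\le\rho(S)-(r_1+\dots+r_L).
\]
By the twist triangles, $\rho(\Psi_kS_v)$ and $\rho(\Psi_{k-1}S_v)$ differ by at most a fixed multiple of $r_k$. Every $v$ is some $v_k$, so $r_1+\dots+r_L\ge c\rho(S)$.
\end{proof}

\subsection{Twisting an object}
Put $h_v(X)=\dim\Hom^*(S_v,X)$ and $h=\sum_vh_v$. For an edge $e=\{u,w\}$, let $\xi_e(X)$ be the largest rank of a linear map
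\[
x^*:\Hom^*(S_w,X)\to\Hom^*(S_u,X),\qquad x\in\Hom^*(S_u,S_w)\text{ homogeneous}.
\]
By duality, $\xi_e$ is preserved by symmetry (a). Let $\eta_e$ be its counterpart under symmetry (b), defined with morphisms $S_w\to S_u$.

\begin{lem}\label{lem object}
Let $X$ be an object, $v$ a vertex and $e$ an edge.
\begin{enumerate}
\item If $v\notin e$, then $\xi_e(T_vX)\ge\xi_e(X)$.
\item If $v\in e$ and $\rho$ is flat of weight $q$, then $\rho(T_vX)\ge c\,\xi_e(X)\,b_v(\rho)$. Here $c>0$ depends only on $X$ and $q$, and $c=1$ if $q=1$.
\item If $v\in e$, then $h_v(X)\le\eta_e(X)+\xi_e(T_vX)$.
\item If $\xi_e(T_vX)=0$ for all $e\ni v$, then $h(T_vX)\le h(X)-h_v(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may take $v\in V_+$. Write $e=\{u,w\}$. In (1), the map $X\to\tau_vX$ induces an isomorphism on $\Hom^*(S_u,-)$ and commutes with $x^*$, which gives the claim. Part (2) is Lemma \ref{lem pairing} with $K=\im x^*$.

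For (3) and (4), let $v=u$ and $a=\dim\Hom^*(S_u,S_w)$. Apply $\Hom^*(S_w,-)$ to \eqref{eq twist}. Let $r$ and $r'$ be the ranks of the linear maps $\ev_*$ and $\gamma_*$. Then
\[
r+r'=a\,h_u(X),\qquad h_w(\tau_uX)=h_w(X)-r+r',\qquad r\le a\,\eta_e(X).
\]
By duality, a nonzero morphism $S_w\to P[1]$ has a nonzero composite with some $x:S_u\to S_w$. So $\ker\gamma_*$ contains the common kernel of the maps $x^*$, and $r'\le a\,\xi_e(\tau_uX)$. This gives (3). Part (4) follows too, because $h_{v'}$ changes only for $v'\sim u$.
\end{proof}

\section{Proof of Theorem \ref{thm A}}\label{sec proof}

For an object $E$ put $E_k=\Psi_k^{-1}E$. Then
\begin{equation}\label{eq frames}
E_{k-1}=T_{v_k}E_k,\qquad\Phi^nE=\Psi_{k-1+nL}\,T_{v_k}E_k .
\end{equation}

\subsection{Growth of mass}
\begin{thm}\label{thm mass}
Let $\sigma\in\Stab(\D)$ and $t\in\mathbb R$, and suppose that $\Hom^*(S,E)\ne0$. There are $c,C>0$ with
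\[
c\,\lambda_\Phi(e^t)^n\le m_{\sigma,t}(\Phi^nE)\le C\,\lambda_\Phi(e^t)^n\qquad\text{for all }n\geq0.
\]
\end{thm}
\begin{proof}
Put $\rho=m_{\sigma,t}$ and $\Lambda=\lambda_\Phi(e^t)$. Proposition \ref{prop key} gives $\rho(\Phi^nS)\le C_1\Lambda^n$. The object $\Phi E$ is an iterated extension of $E$ and finitely many shifts of the $S_v$. Hence
\[
\rho(\Phi^{n+1}E)\le\rho(\Phi^nE)+C_2\,\rho(\Phi^nS).
\]
Since $\Lambda>1$, the upper bound follows.

If $\bb(m_\sigma\Phi^n)$ vanished for all $n\geq1$, Lemma \ref{lem start} would give $m_\sigma(\Phi^nS)\to0$. This contradicts the support property. Null morphisms do not depend on $t$, so $\bb(\rho\Phi^{n_0})\ne0$ for some $n_0$. By Proposition \ref{prop key} and primitivity, all entries of $\bb(\rho\Psi_k)$ are at least $c_1\Lambda^{k/L}$ for large $k$, with $c_1>0$.

Next suppose that $\xi_e(E_k)=0$ for all $e$ and $k$. By Lemma \ref{lem object}(4), $h(E_{k-1})\le h(E_k)-h_{v_k}(E_k)$. These are nonnegative integers, so $h_{v_k}(E_k)=0$ for all $k\ll0$. Then $E_k$ is constant for $k\ll0$ and orthogonal to $S$. It is therefore fixed by every $T_v$ and equals $E$, a contradiction.

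So $\xi_e(E_k)>0$ for some $e$ and $k$. By Lemma \ref{lem object}(1) we may decrease $k$ until $v_k\in e$. Lemma \ref{lem object}(2) and \eqref{eq frames} now give
\[
\rho(\Phi^nE)\ \ge\ c_2\,b_{v_k}(\rho\Psi_{k-1+nL})\ \ge\ c\,\Lambda^n
\]
for large $n$. Decreasing $c$ covers the remaining $n$.
\end{proof}

\subsection{Strong pseudo-Anosov and phase stretching factors}
Let $\deg$ and $\operatorname{ord}$ denote the highest and lowest exponents of a Laurent polynomial.

\begin{thm}\label{thm phase}
For $\sigma$ and $E$ as in Theorem \ref{thm mass}, $\phi_\sigma^\pm(\Phi^nE)/n\to\tau^\pm(\Phi)$. Moreover,
\[
\tau^+(\Phi)=\max_{1\le i\le|V|}\tfrac1i\deg\tr M_\Phi(q)^i,\qquad
\tau^-(\Phi)=\min_{1\le i\le|V|}\tfrac1i\operatorname{ord}\tr M_\Phi(q)^i .
\]
The autoequivalence $\Phi$ is pseudo-Anosov if and only if the configuration fills, and it is then strong pseudo-Anosov.
\end{thm}
\begin{proof}
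By Newton's identities, the spectral radius of a $|V|\times|V|$ matrix $M$ is comparable to $\max_{i\le|V|}|\tr M^i|^{1/i}$, with constants depending only on $|V|$. This gives the limits defining $\tau^\pm$ and the two formulas.

Let $\varepsilon>0$ be a lower bound for the masses of nonzero objects. For $t>0$ and $X\ne0$,
\[
\varepsilon e^{t\phi^+_\sigma(X)}\le m_{\sigma,t}(X)\le m_\sigma(X)e^{t\phi_\sigma^+(X)}.
\]
By Theorem \ref{thm mass}, every limit point of $\phi^+_\sigma(\Phi^nE)/n$ is within $t^{-1}\log\lambda_\Phi(1)$ of $t^{-1}\log\lambda_\Phi(e^t)$. Let $t\to\infty$. The proof for $\phi^-_\sigma$ uses $t\to-\infty$.

If the configuration fills, these conclusions apply to every $E\neq0$. If it does not, then $\Phi$ fixes a nonzero object.
\end{proof}

The diagonal entries of $M_\Phi$ show that $\pm\tau^\pm(\Phi)\ge N-1$. The definition in \cite{BL} also asks that $\pm\tau^\pm>1$. This is automatic for $N\ge3$, and it holds for $\Phi^2$ when $N=2$.

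\section{Translation length of Penner type autoequivalences}\label{sec translation}

In this section $\D=\F$ and $N\ge3$. The standard heart $\mathcal H$ is the category of representations of the quiver $T$, and its simple objects are the $S_v$. Let $\sigma_\star$ have heart $\mathcal H$ and $Z(S_v)=\sqrt{-1}$. Its mass $m_\star$ is the total length of the cohomology.

Bridgeland's metric $d(\sigma,\sigma')\in[0,\infty]$ is the supremum over $E\neq0$ of the absolute differences of $\phi^+$, $\phi^-$ and $\log m$. An isometry is \emph{hyperbolic} if its displacement attains a positive minimum. The infimum of the displacement is the \emph{translation length}. For $x,y\in\mathbb R$ put
\[
\Delta(\sigma,x,y)=\sup_{E\ne0}\max\Bigl\{|\phi^\pm_\sigma(\Phi E)-\phi_\sigma^\pm(E)-x|,\ \Bigl|\log\frac{m_\sigma(\Phi E)}{m_\sigma(E)}-y\Bigr|\Bigr\}.
\]
The displacement of $\sigma$ is $\Delta(\sigma,0,0)$. The displacement of its class in $\Stab(\F)/\mathbb C$ is $\inf_{x,y}\Delta(\sigma,x,y)$. The function $\Delta$ is invariant under the actions of $\Phi$ and $\mathbb C$ on $\sigma$. It is finite at $\sigma_\star$, by the triangle inequality.

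Sum along orbits and use Theorem \ref{thm A} for $\Phi$ and $\Phi^{-1}$. With $\lambda=\lambda_\Phi(1)$, this gives
\begin{equation}\label{eq lower}
\Delta(\sigma,x,y)\ \ge\ \max\{|\tau^\pm-x|,\ \log\lambda+|y|\},
\end{equation}
which recovers the bounds \eqref{eq BL} on all components.

\begin{thm}\label{thm hyperbolic}
Every Penner type $\Phi$ acts hyperbolically on $\Stab(\F)$ and on $\Stab(\F)/\mathbb C$. In the second case, $\Delta$ attains its infimum over all $(\sigma,x,y)$.
\end{thm}

As in \cite{Be}, we confine a minimizing sequence and then pass to a limit.

\subsection{Stability conditions of bounded displacement}
\begin{prop}\label{prop bounded}
For each $B$ there is $D$ with the following property. If
\[
|\log m_\sigma(\Phi E)-\log m_\sigma(E)|\le B\qquad\text{for all }E\ne0,
\]
then the orbit of $\sigma$ under $\Phi$ and $\mathbb C$ meets the ball of radius $D$ about $\sigma_\star$.
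\end{prop}
\begin{proof}
All constants below depend only on $\Phi$ and $B$. By Theorem \ref{thm mass}, $m_\sigma(\Phi^nS)\to\infty$ as $n\to\pm\infty$. After moving $\sigma$ in its orbit, we may assume that $m=m_\sigma$ satisfies $1=m(S)\le m(\Phi^nS)$ for all $n\in\mathbb Z$.

\emph{Step 1: $h(E)\le C\,m(E)$ for all $E$.}
Lemma \ref{lem start} gives $|\bb(m\Phi)|\ge c/2$. All entries of $M_\Phi(1)^{|V|}$ are at least $1$, and $M_v(1)\geq I$. So all entries of $\bb(m\Psi_k)$ are at least $c/2$ for $k\ge(|V|+1)L$.

Put $n=|V|+3$. Let $e$ be an edge and $|k|\le L$. Let $k'\le k$ be the largest index with $v_{k'}\in e$. By Lemma \ref{lem object}(1), (2) and \eqref{eq frames},
\[
\xi_e(E_k)\le\xi_e(E_{k'})\le\tfrac2c\,m(\Phi^nE)\le\tfrac2c\,e^{nB}m(E).
\]
Symmetry (b) bounds $\eta_e(E_k)$ in the same way. Lemma \ref{lem object}(3) then bounds $h_{v_k}(E_k)$ by a fixed multiple of $m(E)$ for $1\le k\le L$. Each $h_v(E_k)$ differs from $h_v(E_{k-1})$ by at most a fixed multiple of $h_{v_k}(E_k)$. Since every $v$ occurs in the word, the claim follows.

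\emph{Step 2: phases.}
By Step 1, nonzero objects have mass at least $1/C$. So each $S_v$ has at most $C$ HN factors. Consecutive phases differ by at most $N-1$. Otherwise the truncation triangle $A\to S_v\to A'$ at that gap would split, since $\Hom(A',A[1])$ is dual to $\Hom(A,A'[N-1])=0$.

The nonzero morphisms $S_u\to S_w[1]$ and $S_w\to S_u[N-1]$ bound the phase differences across each edge. After a rotation, all $S_v$ therefore have phases in a fixed interval, and so do all objects of $\mathcal H$. By \cite[Lemma 6.1]{Br}, $|\phi^\pm_\sigma-\phi^\pm_{\sigma_\star}|$ is uniformly bounded.

\emph{Step 3: masses.}
The triangle inequality gives $m\le m_\star$. Let $A$ be $\sigma$-semistable. By Step 2, its $\mathcal H$-cohomology lies in a bounded number of degrees.

Let $H$ be the lowest nonzero cohomology of $A$. Its socle has length at most $h(A)$. Indecomposable injective representations have length at most $|V|$, so $H$ has length at most $|V|h(A)$. Removing $H$ from $A$ thus multiplies $h$ by at most a constant. By induction on the number of degrees, $m_\star(A)\le C'h(A)\le C'C\,m(A)$. Summing over HN factors gives $m_\star\le C'C\,m$ on all objects.
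\end{proof}

\subsection{Limits of stability conditions}
\begin{lem}\label{lem limit}
Let $d(\sigma_n,\sigma_\star)\le D$ for all $n$, and fix a nonprincipal ultrafilter on $\mathbb N$. There is $\sigma\in\Stab(\F)$ with $\phi^\pm_\sigma(E)=\lim\phi^\pm_{\sigma_n}(E)$ and $m_\sigma(E)=\lim m_{\sigma_n}(E)$ for every $E\ne0$, the limits being taken along the ultrafilter.
\end{lem}
\begin{proof}
Fix $E$, and consider all its truncation triangles $A\to E\to B$, for all $\sigma_n$ and all phases. We show that they fall into finitely many isomorphism classes over $E$.

The objects $A$ and $B$ have bounded $\sigma_\star$-mass and phases. So they are twisted complexes, over a minimal $A_\infty$-model, on one of finitely many ordered sums $\bigoplus_iS_{v_i}[d_i]$. Choose such presentations. Their differentials form a subset of a finite disjoint union of affine spaces. This subset is quasi-compact in the Zariski topology.

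Morphism complexes depend polynomially on the differentials. Hence, for a fixed triangle, the condition
\[
\Hom(A,B')=0=\Hom(A',B)
\]
on $(A',B')$ defines an open neighbourhood of $(A,B)$. On this neighbourhood, $A\to E$ and $A'\to E$ factor through each other. The factorizations are mutually inverse, because $\Hom(A,B[-1])=0=\Hom(A',B'[-1])$. Quasi-compactness proves the claim.

Maps over $E$ between nested truncations are unique. So $E$ has only finitely many HN filtrations for the $\sigma_n$, and one of them occurs for almost all $n$.

Put $Z=\lim Z_n$. Let $\mathcal P(\phi)$ consist of $0$ and the objects with $\lim\phi^+_{\sigma_n}=\lim\phi^-_{\sigma_n}=\phi$. The shift and vanishing axioms pass to the limit. An HN filtration of $E$ is obtained from the almost constant one by merging adjacent factors with the same limiting phase. For $0\neq A\in\mathcal P(\phi)$ we have
\[
Z(A)=e^{i\pi\phi}\lim m_{\sigma_n}(A),\qquad|Z(A)|\ge e^{-D}m_\star(A).
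\]
Since $m_\star(A)$ bounds the $\ell^1$-norm of the class of $A$, the support property holds. The formulas for phases and mass follow from the construction.
\end{proof}

\subsection{Hyperbolic actions}
\begin{proof}[Proof of Theorem \ref{thm hyperbolic}]
Take a minimizing sequence $(\sigma_n,x_n,y_n)$ for $\Delta$, with $x_n=y_n=0$ in the first case. By \eqref{eq lower}, the $(x_n,y_n)$ are bounded. By Proposition \ref{prop bounded}, we may move the $\sigma_n$ into a fixed ball without changing $\Delta$. Let $(\sigma,x,y)$ be the limit given by Lemma \ref{lem limit}. Taking limits for one object at a time gives
\[
\Delta(\sigma,x,y)\le\lim\Delta(\sigma_n,x_n,y_n).
\]
So the infimum is attained. It is positive by \eqref{eq lower}.
\end{proof}

\section{Examples}\label{sec examples}

\subsection{Pseudo-Anosov autoequivalences of Calabi--Yau manifolds}
Here $\D$ is again arbitrary, as in Section \ref{sec setting}.

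\begin{lem}\label{lem absorb}
Let $R$ be spherical and orthogonal to neither $X$ nor $Y$. Then $\langle\tau_R^nX,Y\rangle=\langle X,Y,R\rangle$ for some $n$.
\end{lem}
\begin{proof}
Put $X_n=\tau_R^nX$, and consider the triangles $P_n\to X_n\to X_{n+1}\xrightarrow{\gamma}P_n[1]$ of \eqref{eq twist}. Each $P_n$ is nonzero. If $\gamma$ always induced zero on $\Hom^*(Y,-)$, then $\dim\Hom^*(Y,X_n)$ would strictly decrease forever. So some composite $Y\to X_n\to R$ is nonzero. By duality there is a nonzero composite $g:R\to Y\to X_n$.

In the Verdier quotient by $\langle X_{n+1},Y\rangle$, the map $\ev:P_n\to X_n$ is invertible. Its restriction to the summand $g\otimes R$ is zero there. Thus $R$ vanishes in the quotient, and $R\in\langle X_{n+1},Y\rangle$. The twist triangles then give $X\in\langle X_{n+1},Y\rangle$.
\end{proof}

\begin{prop}\label{prop pair}
Suppose that $\D$ is split-generated by spherical objects $R_1,\dots,R_r$, $r\ge2$, pairwise non-isomorphic up to shift, whose graph of non-orthogonal pairs is connected. Then $\D$ is split-generated by a Penner configuration of two objects.
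\end{prop}
\begin{proof}
Order the $R_i$ so that each initial segment is connected. The pair $R_1,R_2$ is a Penner configuration. Suppose that a configuration $X,Y$ split-generates $\langle R_1,\dots,R_{i-1}\rangle$.

Then $R_i$ is not orthogonal to one of them, say $Y$. If it is orthogonal to $X$, replace $X$ by $\tau_YX$, to which it is not. Lemma \ref{lem absorb} gives spherical objects $X',Y$ that split-generate $\langle R_1,\dots,R_i\rangle$.

If $X'$ and $Y$ were orthogonal, or isomorphic up to shift, then the connected family of indecomposables $R_1,\dots,R_i$ would lie in $\langle X'\rangle$ or in $\langle Y\rangle$. But these categories contain only one spherical object up to shift. So $X',Y$ is a Penner configuration.
\end{proof}

A split-generating configuration fills. So, for the pair $X,Y$ obtained here, $\tau_X\tau_Y^{-1}$ is strong pseudo-Anosov for every stability condition. Its stretch factor satisfies $\lambda+\lambda^{-1}=2+(\dim\Hom^*(X,Y))^2$.

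\begin{cor}\label{cor CY}
The conclusions of Theorem \ref{thm B} hold. They hold as well for the finite-dimensional derived category of the $N$-Calabi--Yau Ginzburg algebra, $N\geq2$, of any connected acyclic quiver with at least two vertices.
\end{cor}
\begin{proof}
On the variety, all line bundles are spherical. For $\mathcal O(1)$ very ample, $\mathcal O,\dots,\mathcal O(N)$ split-generate \cite[Theorem 4]{Or}, and no two of them are orthogonal. For a quiver, use the simple objects. Now apply Proposition \ref{prop pair}.
\end{proof}

The statement is never vacuous, since stability conditions exist on every smooth complex projective variety by Li's theorem \cite{Li}.

\subsection{An example where the lower bound is not sharp}
We return to $\F$ with $N\geq3$, and write $M_v=M_v(1)$ and $\lambda=\lambda_\Phi(1)$. We first find a constraint on any stability condition whose mass is distorted by no more than $\lambda$.

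\begin{lem}\label{lem rigid}
Suppose that $m=m_\sigma$ satisfies $\lambda^{-1}m(E)\le m(\Phi E)\le\lambda m(E)$ for all $E$. Then there are positive row vectors $\mu^\pm_k$, $k\in\mathbb Z$, with
\begin{equation}\label{eq mu}
\mu^+_k=\mu^+_{k-1}M_{v_k},\qquad\mu^-_{k-1}=\mu^-_kM_{v_k},\qquad\mu^\pm_{k+L}=\lambda^{\pm1}\mu_k^\pm,
\end{equation}
whose ratios $\theta_k(v)=\mu^+_k(v)/\mu^-_k(v)$ have the following property. If $l$ is a leaf with neighbour $v$, and $v_{k+1}=v$, then
\[
\theta_k(v)\ge1\quad\text{or}\quad\theta_k(l)\le1 .
\]
\end{lem}
\begin{proof}
Put $m_k=m\Psi_k$ and $\bs_k=\bs(m_k)$. The sequences $\lambda^{-n}\bs_{k\pm nL}$ are nonincreasing in $n$. By Theorem \ref{thm mass} they have positive limits $\mu_k^\pm\le\bs_k$.

By \eqref{eq kappa}, $\bs_k=\bs_{k-1}M_{v_k}-2\kappa_k$, and $\sum_{i>k}\kappa_i\le\bs_k$. So the $\kappa_i$ disappear in the limit, and \eqref{eq mu} holds for $\mu^+$. Symmetry (b) gives it for $\mu^-$.

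\emph{The defects $\delta_k=\bs_k-\mu_k^+\ge0$ tend to $0$ as $k\to\infty$.}
By Perron--Frobenius, there are positive column vectors $z_k$ with $z_{k-1}=M_{v_k}z_k$ and $z_{k+L}=\lambda^{-1}z_k$. They are nonincreasing in $k$, and the ratios of the entries of each $z_k$ are uniformly bounded. We have $\delta_kz_k=\delta_{k-1}z_{k-1}-2\kappa_kz_k$. Also $\delta_kz_k\to0$, by the definition of $\mu^+$. Hence
\[
\delta_kz_k=2\sum_{i>k}\kappa_iz_i\le2\Bigl(\sum_{i>k}\kappa_i\Bigr)z_k,
\]
and the claim follows.

Now write $\{l,v\}=\{u,w\}$. Let $x:S_u\to S_w$ and $y:S_w\to S_u$ be generators. By Lemma \ref{lem dichotomy}, one of them is null for each $m_i$.

\emph{If $x$ is null for $m_{i-1}$, it is null for $m_i$.}
By symmetry (a), let $v_i$ be positive. If $v_i\ne u$, then $\tau_{v_i}x$ factors through $x$. If $v_i=u$, then $\ev=x$ in \eqref{eq twist} for $X=S_w$. So $\gamma$ has $m_{i-1}$-rank $m_{i-1}(S_u)>0$. As $\gamma$ is a multiple of $\tau_uy$, the morphism $y$ is not null for $m_i$. Therefore $x$ is null for $m_i$.

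Suppose that $x$ is null for $m_k$. Then $\kappa_i(l)=0$ for all $i>k$, because $v$ is the only neighbour of $l$. Thus $\delta_i(l)$ increases by $\delta_{i-1}(v)$ when $v_i=v$, and it is unchanged otherwise. Since it tends to $0$, we get $\delta_k(l)=0$. As $v_{k+1}=v$, we also get $\delta_k(v)=0$. Hence $\mu^+_k(v)=m_k(S_v)\ge\mu_k^-(v)$.

If instead $y$ is null for $m_k$, the same argument for $\Phi^{-1}$ gives $\mu^-_k(l)=m_k(S_l)\ge\mu_k^+(l)$.
\end{proof}

Choose an integer $p\ge e^{2N}$, and put $K=2(2p+5)^2$ and $r=K+1$. Let $T$ have a positive centre $o$, with $p$ leaves $c_1,\dots,c_p$ and $r$ legs
\[
o\;\text{---}\;w_i\;\text{---}\;u_i\;\text{---}\;l_i,\qquad i\in\mathbb Z/r .
\]
Put
\[
\Theta_i=T_o\,T_{c_1}\cdots T_{c_p}\,T_{w_i}\,T_{u_i}^{K+1}\,T_{l_i},\qquad\Phi=\Theta_1\cdots\Theta_r .
\]

\begin{thm}\label{thm counter}
For this $\Phi$, both bounds in \eqref{eq BL} equal $\log\lambda$. The translation lengths on $\Stab(\F)$ and $\Stab(\F)/\mathbb C$ are strictly larger than $\log\lambda$. Hence so are those on $\Stab^\dagger(\F)$ and $\Stab^\dagger(\F)/\mathbb C$.
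\end{thm}
\begin{proof}
The entries of a product of the $M_v(q)$ count weighted paths, as follows. Read the word from left to right. At a letter $v$, a particle located at $v$ either \emph{stays}, with weight $q^{\mp(N-1)}$ for $v\in V_\pm$, or moves to a neighbour, with weight $1$. A particle located elsewhere does nothing. Let $\nu=\lambda^{1/r}$.

\emph{Step 1: $p+1\le\nu\le2p+5$.}
Each $\Theta_i$ has at least $p+1$ paths from $o$ to $o$, which gives the lower bound.

Let the column vector $z_i$ equal $1$ on $o$ and on the leaves $c_1,\dots,c_p$, and $2^{-d}$ on the leg $i+d$ for $0\le d<r$. We compute $M_{\Theta_i}(1)z_{i+1}$.
\begin{itemize}
\item On the legs other than $i$ it equals $2z_i$. On the leaves $c_1,\dots,c_p$ it equals $2$.
\item From a vertex of leg $i$, at most one path ends at $o$, and at most $3K+5\le2^{r-1}$ paths end in the leg. So the entry is at most $2$.
\item The entry at $o$ is at most $1+2p+2+2$. The four terms come from staying, from the leaves, from leg $i$, and from the other legs.
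\end{itemize}
So $M_{\Theta_i}(1)z_{i+1}\le(2p+5)z_i$, which gives the upper bound.

\emph{Step 2: the bounds equal $\log\lambda$.}
During $\Theta_i$ a path stays at most once, unless it visits $u_i$ or $l_i$. In that case it stays at most $K+1$ times, and it cannot leave leg $i$ before the next occurrence of $\Theta_i$. So it stays at most $r+K\le2r$ times per period. By Theorem \ref{thm phase} and Step 1,
\[
|\tau^\pm|\le2r(N-1)<2rN<\log\lambda .
\]

\emph{Step 3: the bounds are not attained.}
Suppose that one of the two translation lengths equals $\log\lambda$. By Theorem \ref{thm hyperbolic}, $\Delta(\sigma,x,y)=\log\lambda$ for some $(\sigma,x,y)$. By \eqref{eq lower}, $y=0$. So Lemma \ref{lem rigid} applies.

For $i\in\mathbb Z$, let $k_i$ be the position in the periodic word just before the last letter $u_i$ of the $i$-th block. Put $\alpha_i=\theta_{k_i}(u_i)$ and $\beta_i=\theta_{k_i}(l_i)$.

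The $K$ letters before this position are $u_i$. So \eqref{eq mu} gives $\mu^+_{k_i}(l_i)>K\mu^+_{k_i}(u_i)$. The next two letters are $u_i$ and $l_i$. If $\mu^-_{k_i+2}$ has entries $(a,b)$ at $(u_i,l_i)$, then $\mu^-_{k_i}$ has entries $(a+b,\,a+2b)$. So $\mu^-_{k_i}(l_i)<2\mu^-_{k_i}(u_i)$. Together with Step 1 this gives
\[
\beta_i>\tfrac K2\,\alpha_i\ge\nu^2\alpha_i .
\]

By Perron--Frobenius, the positive solutions $\mu^+$ and $\mu^-$ of \eqref{eq mu} are each unique up to a scalar. Advancing by one block while rotating the legs preserves \eqref{eq mu}. It therefore multiplies $\mu^\pm$ by $\nu^{\pm1}$, and $\alpha_{i+1}=\nu^2\alpha_i$.

Choose $i$ with $\alpha_i<1\le\alpha_{i+1}$. Then $\alpha_i<1<\beta_i$, which contradicts Lemma \ref{lem rigid}.
\end{proof}

\begin{remark}\label{rmk BL}
In \cite[Section 10.4]{BL} it is asserted that $\sigma_\star$ has displacement $\log\lambda$ whenever $\log\lambda$ exceeds the absolute values of all exponents in $M_\Phi(q)$ by at least $N-2$. By Step 2, our example satisfies this hypothesis, so the assertion does not hold. The proof there bounds the $\ell^1$-operator norm of $M_\Phi(1)$ by its spectral radius, and this bound fails in general. For $A_2$ and $\Phi=\tau_u\tau_w^{-1}$, the norm is $3$ and the spectral radius is $(3+\sqrt5)/2$. The pseudo-Anosov theorem and the lower bounds of \cite{BL} are not affected.
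\end{remark}

\end{document}
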